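# Large-system multipliers of coordinated beamforming without random matrix theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanguinetti, Couillet and Debbah showed that the Lagrange multipliers of minimum-power coordinated beamforming converge, uniformly over the users, to explicit deterministic values. We give a short, self-contained proof. Concavity reduces the problem to evaluating the fixed-point map at the proposed limit and at zero. The resulting quadratic forms have an elementary density, and the limiting equation locates its mode. The proof also yields existence of the multipliers and an error bound at every system size.

## 1. Introduction

### The theorem

There are $L$ base stations with $N$ antennas each, and $n=KL$ users. User $u$ is served by station $j(u)$ and has a target signal-to-interference-plus-noise ratio (SINR) $\gamma_u>0$.

The estimated channel between station $j$ and user $v$ is $\sqrt{d_{jv}}\,z_{jv}$. The gains $d_{jv}\ge0$ are deterministic, with $d_u:=d_{j(u)u}>0$, and the $z_{jv}$ are independent $\mathcal{CN}(0,I_N)$ vectors. This is the law of the estimates in [1], whatever their quality. All parameters may depend on $N$.

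Put $\phi(x)=x/(1+x)$. The multipliers $\lambda^\star\in(0,\infty)^n$ are defined by [1, (15)]:

$$
\lambda_u d_u\, z_{ju}^*\Big(NI+\sum_v\lambda_v d_{jv}z_{jv}z_{jv}^*\Big)^{-1}z_{ju}=\phi(\gamma_u),\qquad j=j(u). \tag{1}
$$

Their deterministic counterparts are defined by [1, (16), (18)]:

$$
\bar\lambda_u=\frac{\gamma_u}{d_u\eta_{j(u)}},\qquad
\eta_j+\frac1N\sum_v\phi(\bar\lambda_vd_{jv}\eta_j)=1\quad(1\le j\le L). \tag{2}
$$

Write $\Lambda=\max_u\bar\lambda_u$ and $\eta_{\min}=\min_j\eta_j$.

Theorem 1 of [1] assumes that $L$ is fixed, $K=O(N)$, and the gains and targets are bounded. It asserts that $\max_u|\lambda_u^\star-\bar\lambda_u|\to0$ almost surely, where $\eta$ is the unique positive solution of (2).

That statement presupposes that a positive solution exists. Its proof also takes $\Lambda$ to be bounded: the last step, from ratios to differences, explicitly assumes that $\gamma_u/d_u$ is bounded and tacitly assumes that $1/\eta_j$ is. Section 3 shows that neither condition can simply be dropped. We prove the theorem with these conditions made explicit, and we also allow $\Lambda$ to grow.

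**Theorem A.** *Let $L$ be fixed, $K=O(N)$ and $\max d_{jv}=O(1)$. Suppose that (2) has a positive solution for all large $N$. Then that solution is unique. If $\Lambda$ is bounded, or more generally $\Lambda=o\big((N/\log N)^{1/5}\big)$, then almost surely (1) has exactly one solution for all large $N$, and*

$$
\max_u|\lambda_u^\star-\bar\lambda_u|=O\Big((1+\Lambda)^{5/2}\sqrt{\log N/N}\Big)\longrightarrow0 .
$$

It follows from a bound that needs no growth assumptions.

**Theorem B.** *Let $N,K,L$, the gains and the targets be arbitrary. Let $\eta$ be a positive solution of (2), and let $0<\varepsilon\le1/2$. With probability at least*

$$
1-6n\exp\big(-N\eta_{\min}^3\varepsilon^2/32\big),
$$

*equation (1) has exactly one solution, and $|\lambda_u^\star-\bar\lambda_u|\le2\varepsilon\bar\lambda_u$ for every $u$.*

### Previous work

Zakhour and Hanly [2] treated a symmetric two-cell model. Lakshminarayana, Assaad and Debbah [3, Lemma 6] proved convergence of the normalized sum of the multipliers for general gains.

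The simplest earlier proof of the uniform statement that I know is the one in [1, Appendix A]. It adapts an extremal-ratio argument of Couillet and McKay [4] and uses:

- the deterministic-equivalent theorem for resolvents of Wagner, Couillet, Debbah and Slock [5, Theorem 1];
- lemmas from [5] that replace quadratic forms by traces;
- a family of perturbed limiting equations, whose strict separation from the unperturbed one is referred to [4];
- a contradiction argument along subsequences.

The later extension to correlated channels [6] follows the same approach. Finite-size bounds for the related weights of robust covariance estimators appear in [7].

### What is new

The proof below needs none of the four ingredients above. Apart from calculus, it uses only the Sherman–Morrison formula, the Cauchy–Binet formula and the Borel–Cantelli lemma. The key observation is that the second equation in (2), known as the Tse–Hanly equation [8], appears when one differentiates a log-density. No resolvent trace has to be estimated. The existence of $\lambda^\star$, the rate and Theorem B go beyond [1].

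The two lemmas have classical sources, although both are proved here in full.

- Lemma 1 is a quantitative form of Yates's comparison argument [9] for concave maps (see [10]). It keeps the extremal-ratio idea used in [1, 4].
- The exact law of the quadratic form in Lemma 2 goes back to Khatri [11] and to Gao, Smith and Clark [12]. Zhu and Govindasamy [13] used an exact SINR law to obtain a limit theorem for Poisson networks. We need only the general shape of the density, which is quick to derive.

Section 2 contains the entire proof of Theorems A and B. Sections 3 and 4 are supplements, on the hypotheses and on the downlink formulas of [1]. The case $L=1$ gives the single-cell result [1, Theorem 5]. The method uses the isotropy of the Gaussian channels, so it does not address the separate joint-transmission model of [1] or the correlated model of [6].

## 2. The proof

Inequalities between vectors are coordinatewise.

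### 2.1 An approximate fixed point is close to a true one

**Lemma 1.** *Let $T:[0,\infty)^n\to(0,\infty)^n$ be continuous, with nondecreasing concave coordinates. Let $\mu>0$ and $0\le\varepsilon<1$.*

*(a) If $T(\mu)\le\mu+\varepsilon T(0)$, then $T$ has a fixed point, and every fixed point satisfies $\lambda\le\mu/(1-\varepsilon)$.*

*(b) If $T(\mu)\ge\mu-\varepsilon T(0)$, then every fixed point satisfies $\lambda\ge\mu/(1+\varepsilon)$.*

*In particular, taking $\varepsilon=0$, the map $T$ has at most one fixed point.*

*Proof.* (a) For $t\ge1$, concavity gives

$$
T(t\mu)\le tT(\mu)+(1-t)T(0)\le t\mu+\big(1-t(1-\varepsilon)\big)T(0).
$$

Thus $T(t_0\mu)\le t_0\mu$ for $t_0=1/(1-\varepsilon)$. The increasing iterates $T^k(0)$ therefore stay below $t_0\mu$ and converge to a fixed point.

For any fixed point $\lambda$, let $t=\max_v\lambda_v/\mu_v$, attained at $u$. If $t>t_0$, then $t\mu_u=T_u(\lambda)\le T_u(t\mu)<t\mu_u$, which is impossible.

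(b) For $0\le t<1/(1+\varepsilon)$, concavity gives

$$
T(t\mu)\ge tT(\mu)+(1-t)T(0)\ge t\mu+\big(1-t(1+\varepsilon)\big)T(0)>t\mu .
$$

Now argue in the same way with $t=\min_v\lambda_v/\mu_v$. ∎

### 2.2 The limiting equation locates a mode

**Lemma 2.** *Let $z_1,\dots,z_n$ be independent $\mathcal{CN}(0,I_N)$ vectors and let $a_1,\dots,a_n\ge0$. Let $\eta\in(0,1]$ solve $\psi(\eta)=1$, where*

$$
\psi(x)=x+\frac1N\sum_v\phi(a_vx).
$$

*Fix $u$, and put $W=NI+\sum_{v\ne u}a_vz_vz_v^*$ and $X=z_u^*W^{-1}z_u$. Then*

$$
\mathbb P\big(|\log(X/\eta)|>t\big)\le3e^{-N\eta t^2/8}\qquad(0<t\le2).
$$

*Proof.* **The density.** Given $W$, the vector $y=W^{-1/2}z_u$ has density $\pi^{-N}\det W\,e^{-y^*Wy}$. The law of $W$ is invariant under unitary conjugation, so the unconditional density of $y$ is $\pi^{-N}\mathbb E[\det W\,e^{-\|y\|^2W_{11}}]$. By polar coordinates, $X=\|y\|^2$ has density proportional to

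$$
x^{N-1}\,\mathbb E\big[\det W\,e^{-xW_{11}}\big].
$$

Let $\xi_v$ be the first entry of $z_v$, so that $W_{11}=N+\sum_{v\ne u}a_v|\xi_v|^2$. Apply Cauchy–Binet to $W=GG^*$, where $G=[\sqrt N I,\ (\sqrt{a_v}z_v)_{v\ne u}]$, and expand each minor along its first row. This writes $\det W$ as a sum of terms $|\alpha_0+\sum_{v\ne u}\alpha_v\xi_v|^2$ whose coefficients depend only on the other rows.

For $b\ge0$ we have

$$
\mathbb E\,e^{-b|\xi_v|^2}=\frac1{1+b},\qquad
\mathbb E\,|\xi_v|^2e^{-b|\xi_v|^2}=\frac1{(1+b)^2},
$$

and the cross terms vanish by symmetry. Hence the density $f$ of $\log(X/\eta)$ satisfies, with $x=\eta e^s$,

$$
f(s)\ \propto\ \frac{x^Ne^{-Nx}D(x)}{\prod_{v\ne u}(1+a_vx)},
\qquad D(x)=c_0+\sum_{v\ne u}\frac{c_v}{1+a_vx}.
$$

Here $c_0>0$ and $c_v\ge0$ are constants whose values do not matter.

**The tails.** Differentiating gives

$$
(\log f)'(s)=N\big(1-\psi(x)\big)+\Big[\phi(a_ux)+\frac{xD'(x)}{D(x)}\Big].
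$$

The bracket lies in $[-1,1]$, because $0\le\phi\le1$ and $-D\le xD'\le0$.

Put $\delta=t/2\le1$ and suppose $|s|\ge\delta$. Since $\psi'\ge1$, the number $\psi(x)-1$ has the sign of $s$, and its modulus is at least $|x-\eta|\ge\eta\delta/2$. Consequently

$$
f(s\pm\delta)\le e^{1-N\eta\delta^2/2}f(s)\qquad\text{whenever }\pm s\ge\delta .
$$

Integrating over these two half-lines gives $\mathbb P(|\log(X/\eta)|\ge2\delta)\le e^{1-N\eta\delta^2/2}$. ∎

### 2.3 Proof of Theorem B

For $j=j(u)$ and $\lambda\ge0$, define

$$
W_u(\lambda)=NI+\sum_{v\ne u}\lambda_vd_{jv}z_{jv}z_{jv}^*,\qquad
X_u(\lambda)=z_{ju}^*W_u(\lambda)^{-1}z_{ju},\qquad
T_u(\lambda)=\frac{\gamma_u}{d_uX_u(\lambda)}.
$$

By Sherman–Morrison, the left side of (1) equals $\phi(\lambda_ud_uX_u(\lambda))$. So (1) says exactly that $\lambda=T(\lambda)$. By Cauchy–Schwarz,

$$
1/X_u(\lambda)=\min\{y^*W_u(\lambda)y:\ y^*z_{ju}=1\}.
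$$

This is a minimum of nondecreasing affine functions of $\lambda$, so Lemma 1 applies to $T$.

Put $t=\varepsilon\eta_{\min}/2\le1/4$, and apply Lemma 2 twice for each user. With $a_v=\bar\lambda_vd_{jv}$, the root of $\psi=1$ is $\eta_j$, by (2). With $a_v=0$, it is $1$. Therefore, outside an event of probability at most $6n\exp(-N\eta_{\min}^3\varepsilon^2/32)$,

$$
\big|\log\big(X_u(\bar\lambda)/\eta_{j(u)}\big)\big|\le t
\quad\text{and}\quad X_u(0)\le e^t\qquad\text{for all }u.
$$

When these inequalities hold,

$$
\frac{|T_u(\bar\lambda)-\gamma_u/(d_u\eta_{j(u)})|}{T_u(0)}
=X_u(0)\Big|\frac1{X_u(\bar\lambda)}-\frac1{\eta_{j(u)}}\Big|
\le\frac{e^t(e^t-1)}{\eta_{\min}}\le\frac{2t}{\eta_{\min}}=\varepsilon. \tag{3}
$$

That is, $|T(\bar\lambda)-\bar\lambda|\le\varepsilon T(0)$. Lemma 1 gives a unique fixed point, and $\bar\lambda/(1+\varepsilon)\le\lambda^\star\le\bar\lambda/(1-\varepsilon)$. Since $\varepsilon\le1/2$, the claim follows. ∎

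### 2.4 Proof of Theorem A

Since $\phi(x)\le x$, equation (2) gives

$$
\frac1{\eta_j}\le1+\frac1N\sum_v\bar\lambda_vd_{jv}=O(1+\Lambda). \tag{4}
$$

Take $\varepsilon^2=96\log N/(N\eta_{\min}^3)$, which tends to zero by (4). The failure probability in Theorem B is then at most $6n/N^3=O(N^{-2})$. By Borel–Cantelli, almost surely for all large $N$ the solution exists, is unique, and has error at most $2\varepsilon\Lambda$. This is the stated rate.

For uniqueness in (2), let $\eta\ne\eta'$ be two positive solutions. After exchanging them if necessary, $\max_l\eta'_l/\eta_l>1$. Let $j$ attain this maximum. Then $\eta'_j>\eta_j$, and $\eta'_j/\eta'_l\ge\eta_j/\eta_l$ for every $l$. So the left side of the $j$th equation in (2) is strictly larger for $\eta'$ than for $\eta$, a contradiction. ∎

## 3. The hypotheses on $\eta$ and $\Lambda$

### 3.1 They cannot be omitted

Take $L=1$ and $\gamma_u=1$, so that (2) reads $\eta=1-K/(2N)$. If $K=2N$, there is no positive solution. Now consider two further cases:

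- $K=1$ and $d_1=1/N$. Here $1/\eta$ is bounded but $\gamma_1/d_1$ is not.
- $K=2N-1$ and all $d_u=1$. Here $\gamma_u/d_u$ is bounded but $1/\eta$ is not.

Both satisfy the printed Assumptions 1 and 2 of [1], and in both $\bar\lambda_1\ge N$.

*In both cases (1) is almost surely solvable.* The increasing iterates $\lambda=T^k(0)$ satisfy $\lambda\le T(\lambda)$, so at each iterate the left side of (1) is at most $1/2$. Suppose the set $S$ of divergent coordinates is nonempty, and put $B=\sum_{u\in S}\lambda_ud_uz_uz_u^*$. Summing over $S$ gives, for some $C>0$ independent of $k$,

$$
|S|/2\ \ge\ \operatorname{tr}B(B+CI)^{-1}\ \longrightarrow\ \min(|S|,N)\qquad(k\to\infty).
$$

This is impossible for $0<|S|<2N$, so the iterates converge.

*In both cases convergence to $\bar\lambda$ fails.* For $c>0$, equation (1) is unchanged by $(z_1,\lambda_1)\mapsto(cz_1,\lambda_1/c^2)$. By uniqueness, $\lambda_1^\star\|z_1\|^2$ depends only on the direction of $z_1$ and on the other vectors. It is therefore independent of $\|z_1\|$.

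The density of $\log\|z_1\|^2$ is at most $N^Ne^{-N}/(N-1)!\le\sqrt N$, so the same bound holds for the density of $\log\lambda_1^\star$. Hence

$$
\mathbb P\big(|\lambda_1^\star-\bar\lambda_1|\le1\big)\le\sqrt N\,\log\frac{N+1}{N-1}\longrightarrow0 .
$$

### 3.2 They follow from feasibility with bounded multipliers

One may place the assumption on the random problem instead.

**Proposition 3.** *Let $L$ be fixed, $K=O(N)$ and $\max d_{jv}=O(1)$. Suppose that, with positive probability, $\lambda^\star$ exists for all large $N$ and $\max_u\lambda^\star_u$ stays bounded. Then (2) has a positive solution for all large $N$, and $\Lambda$ is bounded. In particular, Theorem A applies.*

*Proof.* Choose $M$ such that, with positive probability, $\max_u\lambda_u^\star<M/2$ for all large $N$. For $\mu\in[0,M]^n$, let $\eta_j(\mu)$ be the positive root of $x+N^{-1}\sum_v\phi(\mu_vd_{jv}x)=1$. It is continuous and nonincreasing in $\mu$. As in (4), it is bounded away from zero uniformly in $N$.

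Iterating from zero gives a deterministic $\mu>0$ with

$$
\mu_u=\min\big\{M,\ \gamma_u/(d_u\eta_{j(u)}(\mu))\big\}.
$$

Apply the estimate (3) with $\mu$ and $\eta_j(\mu)$ in place of $\bar\lambda$ and $\eta_j$, and with $\varepsilon=1/2$. Almost surely, $T(\mu)\ge\mu-T(0)/2$ for all large $N$. Lemma 1(b) then gives $\mu\le\frac32\lambda^\star$ whenever $\lambda^\star$ exists.

Since $\mu$ is deterministic, it follows that $\max_u\mu_u<M$ for all large $N$. The cap is therefore inactive, and $\bar\lambda=\mu$ solves (2). ∎

## 4. The downlink formulas

For completeness, we derive Lemma 1 and Theorem 2 of [1] from Theorem A. Assume its hypotheses, with $\Lambda$ bounded.

The true channels are $\sqrt{d_{jv}}\,w_{jv}$. The estimates are $z_{jv}=\sqrt{1-\tau_{jv}^2}\,w_{jv}+\tau_{jv}q_{jv}$, where $\tau_{jv}\in[0,1]$ and all the $w$'s and $q$'s are independent $\mathcal{CN}(0,I_N)$ vectors. Write $\tau_v=\tau_{j(v)v}$.

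Let $g_u$ be the unit vector along $W_u(\lambda^\star)^{-1}z_{j(u)u}$. For powers $p_u\ge0$ and fixed noise variance $\sigma^2>0$,

$$
\mathrm{SINR}_v=\frac{N^{-1}p_vd_v|w_{j(v)v}^*g_v|^2}{\sigma^2+N^{-1}\sum_{u\ne v}p_ud_{j(u)v}|w_{j(u)v}^*g_u|^2}.
$$

Define $s_{jv}=\bar\lambda_vd_{jv}\eta_j$ and

$$
\Gamma_j=1-\frac1N\sum_v\phi(s_{jv})^2,\qquad
\beta_{jv}=d_{jv}\Big(\tau_{jv}^2+\frac{1-\tau_{jv}^2}{(1+s_{jv})^2}\Big),\qquad
P_j=\frac1N\sum_{j(u)=j}p_u .
$$

Note that $\eta_j\le\Gamma_j\le1$. Our $\beta$ agrees with [1, (101)]; the ratio of the $\eta$'s is inverted in [1, (24)].

**Proposition 4.** *For bounded deterministic powers, almost surely*

$$
\max_v\Big|\mathrm{SINR}_v-\frac{p_vd_v(1-\tau_v^2)\Gamma_{j(v)}}{\sigma^2+\sum_l\beta_{lv}P_l}\Big|\longrightarrow0 .
$$

Only here do we use two textbook Gaussian bounds [14, §§4.4 and 2.8], with absolute constants $C,c>0$.

- **(G1)** An $N\times n$ standard complex Gaussian matrix has norm at most $C(\sqrt N+\sqrt n)$, except with probability $O(e^{-N})$.
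- **(G2)** If $\xi\sim\mathcal{CN}(0,I_N)$, $B$ is a fixed Hermitian matrix and $0<t\le1$, then $\mathbb P(|\xi^*B\xi-\operatorname{tr}B|>tN\|B\|)\le2e^{-cNt^2}$.

*Proof.* Write $\approx$ when a difference tends to zero in norm, almost surely and uniformly over users. Uniformity follows from exponential tail bounds, a union bound and Borel–Cantelli.

Fix a station $j$, and put

$$
x_v=z_{jv}/\sqrt N,\qquad a_v=\bar\lambda_vd_{jv},\qquad Q=\Big(I+\sum_va_vx_vx_v^*\Big)^{-1}.
$$

Define $Q_v$ by omitting the term $v$, and $Q^\star$ by using $\lambda^\star$ in place of $\bar\lambda$. For $u$ in cell $j$, the vector $g_u$ lies along $Q^\star x_u$. By (G1), $\|\sum_vx_vx_v^*\|=O(1)$, so Theorem A gives $Q^\star\approx Q$.

We also have

$$
y_v:=w_{jv}/\sqrt N=\sqrt{1-\tau_{jv}^2}\,x_v+\tau_{jv}r_v ,
$$

where $r_v=(\tau_{jv}w_{jv}-\sqrt{1-\tau_{jv}^2}\,q_{jv})/\sqrt N$ is $\mathcal{CN}(0,I/N)$ and independent of all the $z$'s.

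**Signal.** For fixed $t\in[1/2,2]$, Lemma 2 with weights $a_u/t$ gives

$$
m_v(t):=x_v^*\Big(tI+\sum_{u\ne v}a_ux_ux_u^*\Big)^{-1}x_v\approx m(t),
\qquad\text{where}\quad tm+\frac1N\sum_u\phi(a_um)=1 .
$$

Here $m'=-m/\big(t+N^{-1}\sum_ua_u(1+a_um)^{-2}\big)$. Thus $m''$ is uniformly bounded, $m(1)=\eta_j$, and $-m'(1)=\eta_j^2/\Gamma_j$ by (2).

Each $m_v$ is convex, so $m_v'(1)$ lies between its left and right difference quotients. Letting $N\to\infty$ and then the step tend to zero gives $x_v^*Q_v^2x_v=-m_v'(1)\approx\eta_j^2/\Gamma_j$. Sherman–Morrison now yields

$$
Qx_v\approx\frac{Q_vx_v}{1+s_{jv}},\qquad
x_v^*Qx_v\approx\frac{\eta_j}{1+s_{jv}},\qquad
\|Qx_v\|^2\approx\nu_v:=\frac{\eta_j^2}{\Gamma_j(1+s_{jv})^2}.
$$

The $\nu_v$ are bounded away from zero. For $v$ in cell $j$ we therefore have $|x_v^*g_v|^2\approx\Gamma_j$, while $r_v^*g_v\approx0$ by independence. Hence $|y_v^*g_v|^2\approx(1-\tau_v^2)\Gamma_j$.

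**Interference.** In this step, sums run over the users $u\ne v$ of cell $j$. The matrix $C_v=\sum_u(p_u/\nu_u)x_ux_u^*$ has bounded norm, and the interference from station $j$ at user $v$ is

$$
d_{jv}\sum_up_u|y_v^*g_u|^2\approx d_{jv}\,y_v^*QC_vQy_v .
$$

The matrix $Q-Q_v$ has rank and norm at most one and is independent of $r_v$. So $Qr_v\approx Q_vr_v$, and

$$
Qy_v\approx Q_v\zeta_v,\qquad
\zeta_v=\frac{\sqrt{1-\tau_{jv}^2}}{1+s_{jv}}\,x_v+\tau_{jv}r_v .
$$

The vector $\sqrt{d_{jv}}\,\zeta_v$ is $\mathcal{CN}(0,\beta_{jv}I/N)$ and independent of $(Q_v,C_v)$. By (G2) and the rank-one bound,

$$
d_{jv}\,y_v^*QC_vQy_v
\approx\frac{\beta_{jv}}N\operatorname{tr}Q_vC_vQ_v
\approx\frac{\beta_{jv}}N\operatorname{tr}QC_vQ
=\frac{\beta_{jv}}N\sum_up_u\frac{\|Qx_u\|^2}{\nu_u}
\approx\beta_{jv}P_j .
$$

Summing over $j$ completes the proof. ∎

**The powers ([1, Theorem 2]).** Suppose the $\tau_v$ stay away from $1$, so that $k_v=\gamma_v/(d_v(1-\tau_v^2))$ is bounded. Put $\Gamma=\operatorname{diag}(\Gamma_j)$ and

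$$
b_j=\frac1N\sum_{j(v)=j}k_v,\qquad F_{jl}=\frac1N\sum_{j(v)=j}k_v\beta_{lv}.
$$

Set the limit in Proposition 4 equal to $\gamma_v$, and then sum over each cell. This gives

$$
p_v=\frac{k_v}{\Gamma_{j(v)}}\Big(\sigma^2+\sum_l\beta_{lv}P_l\Big),\qquad(\Gamma-F)P=\sigma^2b. \tag{5}
$$

Let $\rho$ be the spectral radius of $\Gamma^{-1}F$, as in [1, Appendix C].

If $\limsup\rho<1$, then for large $N$ the Neumann series shows that $P=\sigma^2(\Gamma-F)^{-1}b$ is nonnegative. Cramer's rule and $|\det(I-\Gamma^{-1}F)|\ge(1-\rho)^L$ show that it is bounded. By Proposition 4, the powers (5) meet all the targets asymptotically, with total power $\sigma^2\mathbf 1^T(\Gamma-F)^{-1}b$.

Conversely, a bounded nonnegative solution of (5) has $P>0$ and $FP\le C'b$ for some constant $C'$. Since $\Gamma P=FP+\sigma^2b$, this gives $\Gamma^{-1}FP\le\frac{C'}{C'+\sigma^2}P$. Hence $\limsup\rho<1$.
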